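\documentclass[reprint,amsmath,amssymb,prl]{revtex4-2}
\usepackage{braket}
\usepackage{bm}

\begin{document}
\title{Storage qubits in ultracold polar molecules that need no magic angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nuclear spins of ultracold molecules can store quantum information for seconds. The longest storage times so far require a magic magnetic field together with a magic polarisation of the trapping light, and the second condition is hard to meet throughout a lattice or a tweezer array. Here, we show theoretically that it can be dropped. A $^1\Sigma$ molecule with two unequal, non-zero nuclear spins has a pair of states that, at one magnetic field, cannot be distinguished by measuring either nucleus alone. Their differential Zeeman shift and their quadrupolar light and Stark shifts then vanish together at first order. In $^{87}$Rb$^{133}$Cs this occurs at 45.5\,G, and the tensor light shift is 330 times smaller than for the present best storage qubit. With the noise reported for that qubit, and the same criterion, the dephasing time at the worst polarisation rises from 0.48\,s to at least 120\,s. We also identify a qubit in NaCs whose light-shift coefficient and magnetic curvature are smaller than the present values by factors of 95 and 30, respectively. These predictions can be tested with molecules that are already produced in optical tweezers.
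\end{abstract}

\maketitle

A quantum processor must preserve the state of its idle qubits while it operates on the others. Polar molecules offer a natural division of these tasks~\cite{Yelin2006,Ni2018,Cornish2024}. Their rotational states interact through electric dipoles and have been used to entangle individually trapped molecules~\cite{Picard2025,Ruttley2025}. Their nuclear spins couple weakly to the environment and can serve as a memory.

Park \textit{et al.} observed a nuclear-spin coherence time of 0.7(3)\,s in NaK~\cite{Park2017}. Gregory \textit{et al.}~\cite{Gregory2021} then operated an RbCs qubit at a field where its two states have equal magnetic moments. They found that a tensor light shift remained, and removed it by polarising the trap at $54.7^\circ$ to the field. They obtained a coherence time above 6.9\,s at 90\% confidence (5.6\,s at 95\% in the published version). To our knowledge this is still the longest reported for a nuclear-spin qubit in an ultracold molecule; see Ref.~\cite{Review2026} for a recent review. Lin \textit{et al.} reached 3.3(6)\,s with NaRb in a three-dimensional lattice~\cite{Lin2022}. There, one pair of beams could not be set to the magic angle, and the light shift could be only partly compensated. The shift also vanishes at a magic wavelength where the anisotropic polarisability is zero~\cite{Gregory2024,Ruttley2025}, but this fixes the laser frequency and does not protect against static electric fields.

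In this work, we suppress the light shift through the choice of qubit states. We construct a qubit that is protected at first order against every perturbation acting on a single nucleus, and prove that it is the only such pair of states in RbCs. We then construct a second qubit, in NaCs, that improves on both the optical and the magnetic sensitivity of Ref.~\cite{Gregory2021}. Avoided crossings are a familiar source of field-insensitive transitions, both for donors in silicon~\cite{Wolfowicz2013} and for coupled nuclei in magnetic resonance~\cite{Eills2026}. Links between Zeeman and light-shift insensitivity are also known for ions and atoms~\cite{Lee2005,Derevianko2010}. The new element here is the cancellation of the molecular tensor shifts for any polarisation and wavelength. Our results are analytical predictions from published molecular constants, and we report no measurements.

To begin, we reduce the molecular Hamiltonian~\cite{Aldegunde2008,Gregory2021} to one that acts only on the nuclear spins $\bm I_1$ and $\bm I_2$, with quantum numbers $i_1$ and $i_2$. All energies are given in frequency units. In the rotational ground state (see Methods),
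\begin{align}
H&=c_4\,\bm I_1\cdot\bm I_2-B(\gamma_1I_{1z}+\gamma_2I_{2z})+W,\label{eq:H}\\
W&=2\sum_{a,b}A_{ab}\Big(\sum_{j=1,2}K_jI_{ja}I_{jb}-c_3I_{1a}I_{2b}\Big).\label{eq:W}
\end{align}
Here $c_4$ and $c_3$ are the scalar and tensor spin-spin constants, $\gamma_j$ are the shielded gyromagnetic ratios, and $K_j=(eQq)_j/[4i_j(2i_j-1)]$ describe the nuclear quadrupole couplings. Light and static electric fields enter only through the alignment $A_{ab}=\langle 3n_an_b-\delta_{ab}\rangle/2$ of the molecular axis $\bm n$.

Light of intensity $I$, polarised at an angle $\beta$ to the magnetic field, gives $A_{zz}=UP_2(\cos\beta)/15B_v$. Here $B_v$ is the rotational constant and $U=\alpha^{(2)}I/2h\epsilon_0c$, with $\alpha^{(2)}$ the anisotropic polarisability. The qubit frequency $\nu$ therefore shifts by
\begin{equation}
XUP_2(\cos\beta),\qquad X=\frac{1}{15B_v}\frac{\partial\nu}{\partial A_{zz}}.
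\label{eq:X}
\end{equation}
For the qubit of Ref.~\cite{Gregory2021}, we find $\partial\nu/\partial A_{zz}=293.5$\,kHz and $X=3.99\times10^{-5}$ (see Supplementary Information). This agrees with the value $4.00(4)\times10^{-5}$ obtained there by numerical diagonalisation. The magic angle sets $P_2$ to zero. Our aim is to make $X$ small.

We label spin states by $\ket{m_1,m_2}$ and write $M_F=m_1+m_2$. Only two states have $M_F=i_1+i_2-1$, and we combine them as
\begin{equation}
\ket{\pm}=\frac{\ket{i_1,i_2-1}\pm\ket{i_1-1,i_2}}{\sqrt2}.
\label{eq:states}
\end{equation}
The two components differ in the projections of both nuclei. An operator $O$ that acts on just one nucleus cannot connect them, and so
\begin{equation}
\bra{+}O\ket{+}=\bra{-}O\ket{-}.
\label{eq:balance}
\end{equation}
We call such a pair \emph{balanced}. Equation~\ref{eq:balance} is the diagonal part of the condition for detecting errors on either nucleus~\cite{Knill1997}. It covers both Zeeman terms and both quadrupole terms, whatever the directions of the fields.

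These states become eigenstates at a single magnetic field. When the alignment is symmetric about $z$, $M_F$ is conserved and the two-state problem has the exact solution
\begin{align}
\nu&=\sqrt{4i_1i_2\,(c_4+c_3A_{zz})^2+\delta^2},\label{eq:nu}\\
\delta&=(i_2-i_1)c_4-\gamma B+QA_{zz},\label{eq:delta}
\end{align}
where $\gamma=\gamma_1-\gamma_2$ and
\begin{equation}
Q=\frac{3(eQq)_1}{4i_1}-\frac{3(eQq)_2}{4i_2}-2(i_2-i_1)c_3.
\label{eq:Q}
\end{equation}
The eigenstates are $\ket{\pm}$ when $\delta=0$. The magnetic field and the quadrupole couplings appear only through $\delta$, so this one condition removes both at first order. For weak alignment it is met at
\begin{equation}
B^*=\frac{(i_2-i_1)c_4}{\gamma},\qquad \nu_0=2\sqrt{i_1i_2}\,|c_4|,
\label{eq:Bstar}
\end{equation}
and the remaining sensitivities are
\begin{equation}
\left|\frac{\partial\nu}{\partial A_{zz}}\right|=2\sqrt{i_1i_2}\,|c_3|,\qquad
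\frac{\partial^2\nu}{\partial B^2}=\frac{\gamma^2}{\nu_0}.
\label{eq:sens}
\end{equation}
If $B^*$ is negative, the states with all projections reversed are used at $|B^*|$. Unequal spins are needed so that $B^*\neq0$ and levels with other $M_F$ are split away. Equation~\ref{eq:sens} is the central result. The quadrupole couplings, which are typically hundreds of kilohertz, have been replaced by $c_3$, which is typically a hundred hertz.

For $^{87}$Rb$^{133}$Cs (hereafter RbCs), the qubit is $(\ket{\frac32,\frac52}\pm\ket{\frac12,\frac72})/\sqrt2$, with $B^*=45.5(3)$\,G and $\nu_0=87.2(5)$\,kHz. We find $\partial\nu/\partial A_{zz}=0.882$\,kHz and $X=1.2\times10^{-7}$, a reduction by a factor of 330. No other pair of its 32 spin states is balanced at any positive field (see Supplementary Information). Errors in the molecular constants move $B^*$ but do not spoil the cancellation, because $\delta=0$ can be located experimentally as the minimum of $\nu(B)$.

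\begin{table*}[t]
\caption{\label{tab:main}{\bf Comparison of storage qubits.} Dephasing times are calculated as $T_2=1/\Delta\nu$ for a magnetic field range of 35\,mG, a fractional intensity range of 0.13 and $U=404$\,kHz, as in Ref.~\cite{Gregory2021}. They exclude loss of molecules. The first four entries of the top row are from that work, and all other entries are calculated here.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Qubit & $B$ (G) & $\nu$ (kHz) & $|X|$ & $\partial^2\nu/\partial B^2$ (Hz\,G$^{-2}$) & $T_2$ (s), worst & $T_2$ (s), within $0.5^\circ$\\
 & & & & & polarisation & of magic angle\\
\hline
RbCs, Ref.~\cite{Gregory2021} & 154.5 & 77.0 & $4.0\times10^{-5}$ & 3.2 & 0.48 & 38\\
RbCs, Eq.~\ref{eq:states} & 45.5 & 87.2 & $1.2\times10^{-7}$ & 8.0 & $\geq120$ & $\geq300$\\
NaCs, Eq.~\ref{eq:NaCs} & 159 & 5.2 & $4.2\times10^{-7}$ & 0.10 & $\geq44$ & $\geq2500$\\
\end{tabular}
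\end{ruledtabular}
\end{table*}

With the first-order shift this small, second-order shifts must be included. Light that is not polarised along $z$ couples the qubit to levels with other $M_F$, the nearest of which is 9.2\,kHz away. We evaluate these shifts for arbitrary polarisation, including elliptical light and several mutually incoherent beams (see Supplementary Information). At the intensity of 15.8\,kW\,cm$^{-2}$ and wavelength of 1550\,nm used in Ref.~\cite{Gregory2021}, every polarisation gives
\begin{equation}
\left|I\,\frac{\partial\nu}{\partial I}\right|\leq48.4\ \text{mHz},
\label{eq:slope}
\end{equation}
up to higher-order terms of about 2.5\,mHz or less. The corresponding value for the earlier qubit is 16.1\,Hz.

To compare dephasing times, we adopt the criterion of Ref.~\cite{Gregory2021}, $T_2=1/\Delta\nu$, where $\Delta\nu$ is the range of qubit frequencies sampled. We also adopt the variations reported there, 35\,mG in magnetic field and 13\% in intensity (see Methods). The results are given in Table~\ref{tab:main}. The balanced qubit has $\Delta\nu\leq8.3$\,mHz, and hence
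\begin{equation}
T_2\geq120\ \text{s}\quad\text{for every polarisation}.
\label{eq:T2}
\end{equation}
Dephasing then leaves a Ramsey contrast above 0.98 at 6.9\,s. For any linear polarisation between $54^\circ$ and $90^\circ$, $T_2$ exceeds 300\,s. The earlier qubit has $T_2=0.48$\,s at $\beta=0$ by the same criterion, and reaches 120\,s only within $0.16^\circ$ of the magic angle. Its measured coherence time at $\beta=0$ was 1.3(4)\,s, so the criterion was conservative in that experiment.

The protection extends to static electric fields parallel to $B$. To first order in the hyperfine couplings, Eqs.~\ref{eq:nu} and~\ref{eq:delta} hold for alignment of any size. The balanced point moves to $B^*=(45.5-500A_{zz})$\,G, and $\partial\nu/\partial A_{zz}$ remains 0.882\,kHz. A molecule can therefore be polarised without restoring the quadrupolar sensitivity to electric field noise.

The balanced qubit is also simple to control. The state $\ket{+}$ connects adiabatically to the upper $M_F=4$ state, which is the one already prepared in Ref.~\cite{Gregory2021}, so initialisation requires only a magnetic field ramp. A field $B_1\cos2\pi\nu_0t$ along $z$ modulates $\delta$ and drives the qubit with Rabi frequency $\gamma B_1/2$, or 418\,Hz per gauss. This drive conserves $M_F$ and so does not couple to any third state.

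The balanced qubit in RbCs has one disadvantage: its magnetic curvature is 2.5 times that of the earlier qubit. For 35\,mG of noise, the purely magnetic limit on $T_2$ is 815\,s, compared with $2.0\times10^3$\,s. This is not a general trade-off. For $^{85}$Rb$^{133}$Cs, where $\gamma$ is small, Eqs.~\ref{eq:Bstar} and~\ref{eq:sens} give $|B^*|\approx35$\,G, $|X|=4.4\times10^{-8}$ and a curvature of 0.72\,Hz\,G$^{-2}$.

Both sensitivities can also be reduced in NaCs, which is already used in tweezer arrays~\cite{Picard2025}. The nuclear $g$-factor of Na is within 1\% of twice that of Cs. We therefore choose the states that correlate at high field with
\begin{equation}
\ket{a}=\ket{\tfrac12,-\tfrac32},\qquad\ket{b}=\ket{-\tfrac12,\tfrac12}.
\label{eq:NaCs}
\end{equation}
Their magnetic moments differ by only $0.013\,\mu_\mathrm{N}$ in that limit. Weak mixing by $c_4$ cancels this difference near 159\,G, and because the mixing varies slowly with field the curvature is only 0.10\,Hz\,G$^{-2}$. The two states also have equal $m_\mathrm{Na}^2$, and their values of $m_\mathrm{Cs}^2$ differ by only 2. The quadrupole shifts therefore nearly cancel, leaving $|X|=4.2\times10^{-7}$ (see Supplementary Information).

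At equal $U$, the NaCs qubit has $T_2\geq44$\,s for every polarisation, and its purely magnetic limit is $6\times10^4$\,s. With the polarisation within $0.5^\circ$ of the magic angle, $T_2\geq2.5\times10^3$\,s. This exceeds the limit for the earlier qubit even when that qubit has no light shift at all. The NaCs numbers rest on calculated hyperfine constants~\cite{Aldegunde2017}, and the magic field is uncertain by roughly 20\,G. The two states differ by three nuclear spin flips, so their preparation needs a sequence of transfers that we have not designed here.

The times above describe dephasing of the molecules that remain in the qubit states. Observing them will require isolated molecules, since collisions limited the lifetime in Ref.~\cite{Gregory2021} to 0.61(4)\,s. Photon scattering will then matter. Tarbutt's expression for rotational Raman scattering~\cite{Tarbutt2026} gives a lifetime of about 110\,s for RbCs in the trap considered here (see Methods). Equation~\ref{eq:T2} thus brings dephasing down to the level of this loss, which no choice of nuclear spin states or polarisation can remove. Blackbody radiation and background gas cause further loss.

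In conclusion, we have shown that a molecular storage qubit can be protected against magnetic noise and tensor light shifts by a single setting of the magnetic field. In RbCs, a ramp from the usual initial state to 45.5\,G gives a qubit with a 330-fold smaller light shift and a predicted dephasing time of at least 120\,s at any polarisation. In NaCs, a near-integer ratio of nuclear $g$-factors reduces the optical and magnetic sensitivities together. The measured record remains that of Ref.~\cite{Gregory2021} until these predictions are tested. A direct first test is to measure the light shift of the 87\,kHz transition in RbCs at $\beta=0$, where we predict 3.1\,mHz\,kW$^{-1}$\,cm$^2$ in place of 1.02\,Hz\,kW$^{-1}$\,cm$^2$.

\section*{Methods}

\subsection*{Effective Hamiltonian for the nuclear spins}

We start from the Hamiltonian of Refs.~\cite{Aldegunde2008,Gregory2021}. Its hyperfine terms that depend on the direction of the molecular axis are
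\begin{equation}
\begin{split}
V={}&\sum_jK_j\left[3(\bm I_j\cdot\bm n)^2-\bm I_j^2\right]\\
&-c_3\left[3(\bm I_1\cdot\bm n)(\bm I_2\cdot\bm n)-\bm I_1\cdot\bm I_2\right].
\end{split}
\label{eq:V}
\end{equation}
We average the Hamiltonian over the ground state of the rotor in the applied electric fields. This state is real and non-degenerate, so $\langle\bm N\rangle=0$ and the spin-rotation and rotational Zeeman terms drop out. Writing Eq.~\ref{eq:V} in terms of $\hat A_{ab}=(3n_an_b-\delta_{ab})/2$ gives Eqs.~\ref{eq:H} and~\ref{eq:W}. Corrections are treated in the Supplementary Information.

We describe the light by $\rho_{ab}=\mathrm{Re}(e_ae_b^*)$, where $\bm e$ is the unit polarisation vector. For incoherent beams we take the intensity-weighted average. In all cases $\rho$ is real, symmetric and positive semidefinite, with unit trace. The anisotropic part of the AC Stark interaction is $-U\sum_{a,b}\rho_{ab}\hat A_{ab}$, which couples $N=0$ only to $N=2$, at energy $6B_v$. In $N=0$,
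\begin{equation}
\langle\hat A_{ab}\hat A_{cd}\rangle=\tfrac{3}{20}\left(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\tfrac23\delta_{ab}\delta_{cd}\right).
\end{equation}
First-order perturbation of the rotor state then gives
\begin{equation}
A_{ab}=A_0\,\frac{3\rho_{ab}-\delta_{ab}}{2},\qquad A_0=\frac{U}{15B_v}.
\label{eq:A}
\end{equation}
For RbCs with $\alpha^{(2)}/4\pi\epsilon_0=545\,a_0^3$ and $I=15.8$\,kW\,cm$^{-2}$, we have $U=403.6$\,kHz and $A_0=5.49\times10^{-5}$.

\subsection*{Solution of the two-state problem}

The part of $W$ that conserves $M_F$ is $A_{zz}T_0$, where
\begin{equation}
T_0=\sum_jK_j(3I_{jz}^2-\bm I_j^2)-c_3(3I_{1z}I_{2z}-\bm I_1\cdot\bm I_2).
\label{eq:T0}
\end{equation}
Let $\ket{u}=\ket{i_1,i_2-1}$ and $\ket{d}=\ket{i_1-1,i_2}$. On going from $\ket{d}$ to $\ket{u}$, $m_1m_2$ increases by $i_2-i_1$, $m_1^2$ increases by $2i_1-1$, and $m_2^2$ decreases by $2i_2-1$. The Zeeman energy changes by $-\gamma B$. Hence $H_{uu}-H_{dd}=\delta$, with $\delta$ given by Eqs.~\ref{eq:delta} and~\ref{eq:Q}.

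The only term that connects the two states is $\frac12(c_4+c_3A_{zz})(I_{1+}I_{2-}+I_{1-}I_{2+})$, so
\begin{equation}
H_{ud}=\sqrt{i_1i_2}\,(c_4+c_3A_{zz}).
\end{equation}
The splitting $(\delta^2+4H_{ud}^2)^{1/2}$ is Eq.~\ref{eq:nu}, and differentiation at $\delta=0$ gives Eq.~\ref{eq:sens}. For RbCs, $\gamma=835.7$\,Hz\,G$^{-1}$ and $Q=-418.3$\,kHz.

\subsection*{Calculation of dephasing times}

We take $B$ and $I$ to vary slowly within intervals of full width 35\,mG and $0.13I$, at a fixed but arbitrary polarisation. If $\nu$ stays within an interval of width $\Delta\nu$, all Ramsey phases lie within $\pm\pi\Delta\nu T$ of a common value. The contrast is then at least $\cos(\pi\Delta\nu T)$ for $T\leq1/(2\Delta\nu)$. With the convention $T_2=1/\Delta\nu$, the contrast therefore stays above $1/e$ for at least $0.38\,T_2$.

For the balanced qubit we set $\delta=0$ at the centre of both intervals, so that
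\begin{equation}
|\delta|\leq\delta_\mathrm{m}=\gamma\times17.5\ \text{mG}+0.065\,|QA_{zz}|\leq16.1\ \text{Hz}.
\end{equation}
The range of frequencies satisfies
\begin{equation}
\Delta\nu\leq0.13\left|I\frac{\partial\nu}{\partial I}\right|+\frac{\delta_\mathrm{m}^2}{2\nu_0}+0.5\ \text{mHz},
\label{eq:budget}
\end{equation}
where the last term allows for the higher-order corrections in the Supplementary Information. The first two terms are at most 6.29 and 1.49\,mHz, which gives Eq.~\ref{eq:T2}. For linear polarisation between $54^\circ$ and $90^\circ$, they are at most 1.34 and 1.36\,mHz.

For the qubit of Ref.~\cite{Gregory2021}, $\Delta\nu=2.10\,|P_2(\cos\beta)|\ \text{Hz}+0.49\ \text{mHz}$. Near the magic angle, $|P_2|\approx\sqrt2\,|\Delta\beta|$, which is 0.0124 for an error of $0.5^\circ$.

Noise in $\delta$ at the frequency $\nu_0$ drives transitions between $\ket{+}$ and $\ket{-}$. The golden-rule rate is $\pi^2S_\delta(\nu_0)/2$, where $S_\delta$ is the one-sided spectral density. This is below $10^{-3}$\,s$^{-1}$ for magnetic noise under 17\,$\mu$G\,Hz$^{-1/2}$, or relative intensity noise under $-65$\,dB\,Hz$^{-1}$, at 87\,kHz.

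The Raman scattering rate from $N=0$ is $\frac12R_0(\alpha^{(2)}/\alpha^{(0)})^2$, where $R_0=8\pi^2\alpha^{(0)}U_0/3\epsilon_0\hbar\lambda^3$ and $U_0$ is the trap depth~\cite{Tarbutt2026}. The scalar light shift in Ref.~\cite{Gregory2021} corresponds to $\alpha^{(0)}/4\pi\epsilon_0=879\,a_0^3$ and $U_0=h\times651$\,kHz. This gives $R_0=0.047$\,s$^{-1}$ and a Raman rate of $9\times10^{-3}$\,s$^{-1}$.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Information}

\section*{Molecular constants}

Table~\ref{tab:const} lists the constants used, with $\gamma_j=g_j\times762.259$\,Hz\,G$^{-1}$. For $^{87}$RbCs we use the set in Ref.~\cite{Gregory2021}, in which $c_3$ is calculated~\cite{Aldegunde2008} and the other entries are measured~\cite{Gregory2016}. The residual light shift of the balanced qubit is proportional to $c_3$ and shares its uncertainty. For the other molecules we use the calculated constants of Ref.~\cite{Aldegunde2017}, with free-atom $g$-factors~\cite{Arimondo1977}.

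\begin{table}[h]
\caption{\label{tab:const}Molecular constants. Nucleus 2 is $^{133}$Cs, with $i_2=7/2$. The $g$-factors include shielding.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $^{87}$RbCs & $^{85}$RbCs & NaCs\\
\hline
$i_1$ & 3/2 & 5/2 & 3/2\\
$B_v$ (MHz) & 490.174 & 511 & 1740\\
$(eQq)_1$ (kHz) & $-809.29$ & $-1611$ & $-97$\\
$(eQq)_2$ (kHz) & 59.98 & 54 & 150\\
$c_3$ (Hz) & 192.4 & 56.8 & 105.6\\
$c_4$ (Hz) & 19019(105) & 5116.7 & 3941.8\\
$g_1$ & 1.8295(24) & 0.53917 & 1.47739\\
$g_2$ & 0.7331(12) & 0.73236 & 0.73236\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section*{Validating Equation~\ref{eq:X}}

The states used in Ref.~\cite{Gregory2021} at 154.5\,G are
\begin{align*}
&0.372\ket{\tfrac32,\tfrac52}+0.928\ket{\tfrac12,\tfrac72},\\
&0.904\ket{\tfrac32,\tfrac32}-0.415\ket{\tfrac12,\tfrac52}+0.100\ket{-\tfrac12,\tfrac72}.
\end{align*}
The Rb, Cs and $c_3$ contributions to $\langle T_0\rangle$ are $146.2$, $13.2$ and $-0.5$\,kHz for the first state. For the second they are $-128.6$, $-4.7$ and $-1.3$\,kHz. The totals differ by 293.5\,kHz, and division by $15B_v$ gives $X=3.99\times10^{-5}$.

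\section*{Uniqueness of the balanced pair}

We prove the following statement. Let $i_1=3/2$, $i_2>3/2$, $c_4\neq0$ and $W=0$. If two orthogonal eigenstates of Eq.~\ref{eq:H}, each of definite $M_F$, satisfy Eq.~\ref{eq:balance} for all single-nucleus operators, then they are the states of Eq.~\ref{eq:states} at $B^*$, or their reversed partners at $-B^*$.

Taking $O=I_{1z}$ and $O=I_{2z}$ shows that the states have the same $M_F$. Taking $O$ to be a projector shows that they have the same population in each $m_1$. The block with this $M_F$ is a real tridiagonal matrix of size $n\leq4$. Its off-diagonal elements $a_k$ are non-zero, and its diagonal elements $d_k$ have second difference $-2c_4$. Its eigenvalues are therefore distinct, and its eigenvectors have non-zero first and last components. For $n=2$, equal populations require $\delta=0$, which gives the stated pairs. It remains to exclude $n=3$ and $n=4$.

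Let the eigenvectors be $v_k$ and $s_kv_k$, with $s_k=\pm1$, and let their energies be $E\neq E'$. If $v_2=0$, the first row gives $E=d_1=E'$, which is a contradiction. The same argument applies to $v_{n-1}$, so all $v_k$ are non-zero. Put $\sigma_k=s_ks_{k+1}$ and $\bar E=(E+E')/2$. The difference and sum of the two eigenvalue equations are
\begin{align}
(E-E')v_k={}&(1-\sigma_{k-1})a_{k-1}v_{k-1}\nonumber\\
&+(1-\sigma_k)a_kv_{k+1},\label{eq:diff}\\
2(\bar E-d_k)v_k={}&(1+\sigma_{k-1})a_{k-1}v_{k-1}\nonumber\\
&+(1+\sigma_k)a_kv_{k+1},\label{eq:sum}
\end{align}
with $a_0=a_n=0$. The first and last rows of Eq.~\ref{eq:diff} force $\sigma_1=\sigma_{n-1}=-1$. If every $\sigma_k=-1$, Eq.~\ref{eq:sum} makes $d_k$ constant, which is impossible for $n\geq3$.

The only remaining case is $n=4$ with $\sigma_2=+1$. Equation~\ref{eq:diff} then gives $(E-E')^2=4a_1^2=4a_3^2$. Since $a_1^2-a_3^2=3M_Fc_4^2$, we must have $M_F=0$. Equation~\ref{eq:sum} gives $d_1=d_4=\bar E$, so $\gamma B=0$, and it also gives $(d_2-d_1)(d_3-d_1)=a_2^2$. The left side of this last equation is $4c_4^2$ and the right side is $(i_2+\frac12)^2c_4^2$. Hence $i_2=3/2$, contrary to assumption. This completes the proof.

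\section*{Derivation of Equation~\ref{eq:slope}}

Define $\rho_1=\rho_{xz}+i\rho_{yz}$, $\rho_2=\rho_{xx}-\rho_{yy}+2i\rho_{xy}$ and $s=1-\rho_{zz}$. Positivity of $\rho$ implies
\begin{equation}
|\rho_1|^2\leq s(1-s),\qquad|\rho_2|\leq s.
\label{eq:rho}
\end{equation}
Both are equalities for linear polarisation, where $s=\sin^2\beta$. The part of $W$ that changes $M_F$ is
\begin{equation}
A_0\left(\tfrac32\rho_1T_1+\tfrac34\rho_2T_2\right)+\text{h.c.},
\end{equation}
with $T_1=\sum_jK_j\{I_{jz},I_{j-}\}$ and $T_2=\sum_jK_jI_{j-}^2$. We omit the $c_3$ contribution to these operators, which is below 1\%.

Let $\kappa=2\sqrt3\,K_1=-233.6$\,kHz. With components ordered by decreasing $m_1$ in the blocks $M_F=5$, 3 and 2, respectively,
\begin{align}
\sqrt2\,T_1^\dagger\ket{\pm}/\kappa&=(-0.0485\pm1),\nonumber\\
\sqrt2\,T_1\ket{\pm}/\kappa&=(-0.0424,\ 1\mp0.0485,\ 0),\\
\sqrt2\,T_2\ket{\pm}/\kappa&=(-0.0410,\ \mp0.0280,\ 1,\ \pm1).\nonumber
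\end{align}
At $B^*$, in units of $c_4$, the diagonal elements of $H$ are $m_1m_2-2m_1-2rM_F$, where $r=\gamma_2/\gamma=0.6686$. The off-diagonal elements are $(3,\sqrt7)$ for $M_F=3$ and $(\sqrt{45}/2,\sqrt{12},\sqrt{21}/2)$ for $M_F=2$. The qubit energies are $E_+=-2.308$ and $E_-=-6.890$. Table~\ref{tab:second} lists the other eigenvalues $E_n$ and the squared overlaps $w_n^\pm$ of their eigenvectors with $T\ket{\pm}/\kappa$, where $T$ is the appropriate operator above.

\begin{table}[h]
\caption{\label{tab:second}Levels of RbCs that are coupled to the balanced qubit by the trap light.}
\begin{ruledtabular}
\begin{tabular}{crcc}
$M_F$ & $E_n/c_4$ & $w_n^+$ & $w_n^-$\\
\hline
5 & $-4.436$ & 0.453 & 0.550\\
3 & $-0.231$ & 0.240 & 0.293\\
3 & $-4.762$ & 0.000 & 0.000\\
3 & $-8.293$ & 0.214 & 0.258\\
2 & $1.796$ & 0.303 & 0.082\\
2 & $-2.793$ & 0.612 & 0.000\\
2 & $-6.023$ & 0.069 & 0.642\\
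2 & $-8.678$ & 0.017 & 0.278\\
\end{tabular}
\end{ruledtabular}
\end{table}

The sum $\sum_n[w_n^+/(E_+-E_n)-w_n^-/(E_--E_n)]$ is 0.218 over $M_F=3,5$ and 1.80 over $M_F=2$. The second-order shift of the qubit frequency is therefore
\begin{equation}
\nu^{(2)}=\frac{A_0^2\kappa^2}{c_4}\left(\tfrac94\times0.218\,|\rho_1|^2+\tfrac{9}{16}\times1.80\,|\rho_2|^2\right),
\end{equation}
where the prefactor is 8.65\,mHz. The expansion is well controlled, since couplings of about 10\,Hz are compared with separations of at least 9.2\,kHz.

The first-order shift is $\sqrt{21}\,c_3A_0(1-3s/2)$ and is linear in $I$, whereas $\nu^{(2)}$ is quadratic. Thus, in mHz,
\begin{equation}
I\frac{\partial\nu}{\partial I}=48.4\left(1-\tfrac32s\right)+8.5\,|\rho_1|^2+17.5\,|\rho_2|^2.
\end{equation}
By Eq.~\ref{eq:rho}, this lies between $48.4-72.6s$ and $48.4-64.1s+9.1s^2$. Both functions decrease on $0\leq s\leq1$, so the slope lies between $-24.2$ and $48.4$\,mHz. This establishes Eq.~\ref{eq:slope}. Linear polarisation attains the upper function, which runs from 10.3\,mHz at $54^\circ$ to $-6.7$\,mHz at $90^\circ$.

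\section*{Higher-order corrections}

We now consider terms omitted from Eq.~\ref{eq:H}, for RbCs in the absence of a static electric field. Terms of second order in $V$ are rotational scalars that do not depend on the fields. They shift $\delta$ and $\nu_0$ by a few hertz and are absorbed when $B^*$ is located. Terms of higher order in $U$ and first order in $V$ only correct Eq.~\ref{eq:A}, by a relative amount of order $U/B_v\sim10^{-3}$.

The leading new dependence on intensity arises in third-order perturbation theory, from terms linear in $U$. Those containing the first two terms of Eq.~\ref{eq:H} form a commutator with them and have no diagonal elements. Those in which the spin operators all act on the same nucleus cancel by Eq.~\ref{eq:balance}. The remainder contain two hyperfine factors and one light factor, in three possible orders, with both intermediate states in $N=2$.

The Rb couplings have norm $v\leq203$\,kHz. The Cs quadrupole, Cs spin-rotation and $c_3$ couplings have combined norm $v'\leq15.0+1.8+4.4$\,kHz. Here we use a Cs spin-rotation constant of 197\,Hz~\cite{Gregory2021} and $\|3I_{1z}I_{2z}-\bm I_1\cdot\bm I_2\|\leq22.5$. Each qubit level therefore shifts by at most
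\begin{equation}
\frac{3U(2vv'+v'^2)}{(6B_v)^2}=1.27\ \text{mHz}.
\end{equation}
The rotational Zeeman term contributes negligibly to this bound. The differential shift is at most about 2.5\,mHz and adds at most 0.33\,mHz to $\Delta\nu$.

The curvature of $\nu^{(2)}$ across the intensity interval adds at most 0.04\,mHz. The magnetic field range changes the denominators in $\nu^{(2)}$ by about 1\% or less, which adds about 0.1\,mHz. Together these account for the last term in Eq.~\ref{eq:budget}.

Like Ref.~\cite{Gregory2021}, we treat the hyperfine constants as independent of the light. A fractional change in $c_4$ of the order of the trap depth divided by an electronic excitation energy, roughly $10^{-8}$, would shift $\nu$ by about 1\,mHz. This is an order-of-magnitude estimate and not a bound, but it is well below Eq.~\ref{eq:slope}.

\section*{The NaCs qubit}

Let $x=\gamma B/c_4$, where $\gamma=567.9$\,Hz\,G$^{-1}$. The state $\ket{a}$ is the second-lowest level of the block $M_F=-1$, and $\ket{b}$ is the second-highest level of the block $M_F=0$. In units of $c_4$, and apart from constants, their diagonal elements and squared off-diagonal elements are
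\begin{align}
M_F=-1:&\ (-x-3,\ 0,\ x+1,\ 2x),\quad(9,15,12),\nonumber\\
M_F=0:&\ (-2x-2,\ -x,\ 0,\ x-2),\quad(\tfrac{45}{4},16,\tfrac{45}{4}).\nonumber
\end{align}
The eigenvalues close to zero satisfy
\begin{align}
e_a&=\frac{9}{x+3+e_a}-\frac{15}{x+1-e_a-12/(2x-e_a)},\\
e_b&=\frac{16}{x+e_b-11.25/(2x+2+e_b)}-\frac{11.25}{x-2-e_b}.
\end{align}
At $x=23$ the solutions are $e_a=-0.2747$ and $e_b=0.1582$. The populations, in order of decreasing $m_1$, are
\begin{align}
\ket{a}:&\ (0.0131,\ 0.9618,\ 0.0250,\ 0.0001),\nonumber\\
\ket{b}:&\ (0.0001,\ 0.0288,\ 0.9465,\ 0.0245).
\label{eq:pops}
\end{align}

The qubit frequency is $\nu/c_4=\frac12+(1-r)x+e_b-e_a$, where $1-r=(g_1-2g_2)/(g_1-g_2)=0.01701$. The Hellmann--Feynman theorem gives
\begin{equation}
\frac{\partial\nu}{\partial B}=\gamma\,[1-r-D(x)],\quad D=1-\langle m_1\rangle_a+\langle m_1\rangle_b.
\end{equation}
At $x=22$, 23 and 24 we find $D=0.01812$, 0.01680 and 0.01561. The derivative therefore vanishes between the first two points, at $x\approx22.8$, or $B\approx159$\,G. There $\nu=5.2$\,kHz and $D'\approx-1.28\times10^{-3}$, so the curvature is $-D'\gamma^2/c_4=0.10$\,Hz\,G$^{-2}$. The rounded $g$-factors and shieldings of Ref.~\cite{Aldegunde2017} give $1-r=0.0139$ instead. This moves the magic field to about 180\,G and lowers the curvature.

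From Eq.~\ref{eq:pops}, $\langle m_1^2\rangle$ is larger in $\ket{b}$ than in $\ket{a}$ by 0.023, and $\langle m_2^2\rangle$ is smaller by 1.953. The Na and Cs contributions to $\partial\nu/\partial A_{zz}$ are thus $-0.55$ and $-10.46$\,kHz, and the $c_3$ term adds about $-0.01$\,kHz. Hence $|X|=4.2\times10^{-7}$.

Finally, we bound the second-order light shift. Levels with different $2m_1+m_2$ are separated from the qubit by tens of kilohertz or more. The four levels with $2m_1+m_2=-\frac12$ lie at $-6.0$, $-2.7$, $-1.22$ and $0.10$ in units of $c_4$, relative to a common origin, and the last two form the qubit. Each qubit level is therefore at least 5.2\,kHz from every other level.

Any $\rho$ is a convex combination of linear polarisations. For $U=404$\,kHz this gives
\begin{equation}
\|W\|\leq A_0\left[\frac{|(eQq)_1|+|(eQq)_2|}{4}+22.5\,c_3\right]=0.99\ \text{Hz}.
\end{equation}
Each level shifts by at most $\|W\|^2/(5.2\ \text{kHz})=0.19$\,mHz at second order. The contribution to $\Delta\nu$ is at most $2\times0.19\times0.26=0.10$\,mHz. Magnetic noise contributes 0.016\,mHz. The third-order rotational terms change the first-order light shift by less than 0.1\%. In total,
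\begin{equation}
\Delta\nu\leq\left(22.2\,|1-\tfrac32s|+0.12\right)\text{mHz},
\end{equation}
which gives the last row of Table~\ref{tab:main}.

\end{document}
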